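\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bt}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}

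\begin{document}

\title[Maximal closed subgroups of affine Kac--Moody groups]{Maximal closed subgroups of loop groups and affine Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximal closed subgroups of smooth loop groups of compact simple Lie groups and of the associated affine Kac--Moody groups, twisted or untwisted. The subgroups are not assumed to be connected, to have maximal rank, or to be Lie subgroups. In the Kac--Moody case there are two explicit families, which extend the lists of maximal closed subroot systems, and a third family of totally disconnected subgroups which are abelian modulo the centre. The proofs rest on a closed subgroup theorem for gauge groups. As an application we obtain the Lie correspondence for closed connected subgroups of maximal rank.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a simple group is to find its maximal subgroups. For a compact simple Lie group $G$, A.~Borel and J.~de Siebenthal \cite{BdS} found the maximal connected subgroups of maximal rank by translating the question into one about closed subroot systems. E.~B.~Dynkin \cite{Dy1,Dy2} removed the condition on the rank, and the later work on disconnected subgroups is surveyed in \cite{AFG}. This paper treats the same question for the group $\cL$ of smooth, possibly twisted, loops in $G$, and for its extension $\cK=\cL\rtimes\bt$ by the rotations of the circle. The affine Kac--Moody group is a central extension of $\cK$, and its maximal closed subgroups are the preimages of those of $\cK$.

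Our starting point is the work of K.~Roy and R.~Venkatesh \cite{RV}, who classified the maximal closed subroot systems of affine root systems in order to describe the regular subalgebras of affine Kac--Moody algebras. They completed the list of A.~Felikson, A.~Retakh and P.~Tumarkin \cite{FRT}, using methods of M.~J.~Dyer and G.~I.~Lehrer \cite{DL}. See \cite{KV,HKV} for later developments and \cite{BSZ} for maximal graded subalgebras. All these results concern subalgebras stable under a torus. On the group side, the maximal \emph{normal} subgroups of groups of smooth maps into $G$ were found by P.~de la Harpe, see \cite{dlH}. The obstacle to treating arbitrary subgroups is that Cartan's theorem fails: a closed subgroup of $\cL$ or of $\cK$ need not be a Lie subgroup. So no classification of subalgebras settles the problem by itself.

We prove that a maximal closed subgroup of $\cK$ is of one of three types, and that every subgroup of these types is maximal (Theorem \ref{mainK}).
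\begin{enumerate}
\item[(I)] The normalizer of a twisted loop algebra of a subalgebra $\lie k\subset\Lie(G)$, subject to a finite-dimensional primitivity condition. These form finitely many conjugacy classes.
\item[(II)] The normalizer of a subalgebra of loops which descend along a covering of the circle of prime degree $p$. These form finitely many conjugacy classes for each $p$.
\item[(III)] A maximal abelian subgroup modulo the centre which has infinite image in $\bt$ and lies in no subgroup of type I or II.
\end{enumerate}
The first two types extend the two kinds of maximal closed subroot systems in \cite{RV}. The third has no counterpart among root systems or Lie algebras, since its members are totally disconnected. It is nevertheless the typical case: a generic element of $\cK$ lies in exactly one maximal closed subgroup, and this subgroup is of type III and is not a Lie group (Theorem \ref{generic}). Thus a generic element, together with any element which does not commute with it modulo the centre, generates a dense subgroup of $\cK$.

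For $\cL$ itself the answer is different. Every proper closed subgroup lies in a maximal one, and the maximal ones are cut out by a condition on one value, on two values, or on one first derivative. We prove this for gauge groups over any compact manifold (Theorem \ref{mainG}).

Both classifications come from a closed subgroup theorem (Theorem \ref{cartan}). If a subgroup of a gauge group is dense in every fibre, then its $C^\infty$ closure is a Lie subgroup, and the Lie algebra of this closure is a form of the gauge algebra over the closed algebra generated by the adjoint traces. The statement is modelled on the theorems of E.~B.~Vinberg \cite{Vi} and R.~Pink \cite{Pi} on rings of traces. The proof begins with the almost laws of A.~Thom \cite{Th}, which give elements uniformly close to the identity. We then imitate Lie polynomials by group commutators, an idea familiar from the Solovay--Kitaev algorithm \cite{DN} and from ensemble control \cite{KL}. The essential step is an iteration of such words with an attracting fixed point. It controls all derivatives and produces one-parameter subgroups in the limit.

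Section \ref{prelim} fixes notation. The closed subgroup theorem is proved in Section \ref{char}, and Section \ref{gauge} applies it to gauge groups and loop groups. Section \ref{KM} contains the classification for $\cK$, and Section \ref{exotic} studies the subgroups of type III. In Section \ref{regular} we return to subgroups of maximal rank and regular subalgebras.

\section{Preliminaries}\label{prelim}

\subsection{}
Let $M$ be a compact smooth manifold without boundary, not necessarily connected. Let $E\to M$ be a locally trivial bundle of compact simple Lie algebras, whose type may depend on the component of $M$. Write $d(x)=\dim E_x$, and let $G_x$ be the simply connected group with Lie algebra $E_x$. The \emph{gauge group} $\cG$ is the group of smooth sections of the bundle of the groups $G_x$. We denote its identity component by $\cG^0$, and the Lie algebra of smooth sections of $E$ by $\lie E$. Functions are real valued, and all spaces of sections carry the $C^\infty$ topology. The pointwise exponential $\lie E\to\cG$ is a chart near $0$.

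The fibres of $E$ carry the inner product $(X,Y)=-\tr(\ad X\ad Y)$. For a section $X$, we write $|X|$ for its pointwise norm and $\|X\|$ for the maximum of $|X|$. The section $X\otimes Y$ of $\End E$ is the operator $W\mapsto(W,Y)X$.

\begin{defn}
For a closed subgroup $H$ of $\cG$ put $\Lie(H)=\{X\in\lie E:\exp(\br X)\subseteq H\}$. We call $H$ a \emph{Lie subgroup} if there is a neighbourhood $U$ of $0$ in $\lie E$ such that every $X\in U$ with $\exp X\in H$ belongs to $\Lie(H)$.
\end{defn}

By the product and commutator formulas, $\Lie(H)$ is a closed subalgebra of $\lie E$. It is stable under $\Ad H$.

\subsection{}
The following observation lets us use power series in the $C^\infty$ topology.

\begin{lem}\label{series}
Let $B$ and $S$ be smooth endomorphisms of a Euclidean vector bundle over $M$.
\begin{enumerate}
\item If $B$ has operator norm less than $1$ at each point, then every power series in $B$ with radius of convergence at least $1$ converges in $C^\infty$. In particular $B^n\to0$.
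\item If $S$ is symmetric and positive definite, then $S^{-1}$ and $S^{-1/2}$ preserve every closed space of sections which $S$ preserves.
\end{enumerate}
\end{lem}
\begin{proof}
Let $0<\rho<1$ bound the norm of $B$. By the Leibniz rule the $C^k$ norm of $B^n$ is $O(n^k\rho^n)$, which gives (1). For (2), write $S=c(1-B)$ with $c$ a large constant.
\end{proof}

\subsection{}
Besides the standard theory of compact Lie groups, for which we refer to \cite{BtD}, we use two published theorems.

\begin{thm}[Thom {\cite[Corollary 1.2]{Th}}]\label{thom}
For every $n$ and every $\varepsilon>0$ there is a nontrivial element $w$ of the free group of rank two such that $w(a,b)$ is within $\varepsilon$ of $1$, in operator norm, for all $a,b\in U(n)$.
\end{thm}

\begin{thm}[Nachbin \cite{Na}]\label{nachbin}
A unital subalgebra of $C^\infty(M)$ is dense if it separates the points of $M$ and no nonzero tangent vector annihilates it.
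\end{thm}

\section{Characterization of closures of pointwise dense subgroups}\label{char}

Throughout this section $\Gamma$ is a subgroup of $\cG$ which is \emph{pointwise dense}, that is, $\{\gamma(x):\gamma\in\Gamma\}$ is dense in $G_x$ for every $x\in M$. It may be countable.

\subsection{}
Let $R$ be the closed unital subalgebra of $C^\infty(M)$ generated by the functions $\tr\Ad\gamma$, $\gamma\in\Gamma$. We call it the \emph{trace algebra} of $\Gamma$. Let $A$ be the closed linear span of $\Ad\Gamma$ in the space of sections of $\End E$. This is an algebra closed under transposition, and $\tr A\subseteq R$. Put
$$\lie h=\{X\in\lie E:\ad X\in A\}.$$

\begin{lem}\label{traces}
We have $R\cdot1\subseteq A$. A section $T$ of $\End E$ belongs to $A$ if $\tr(T\Ad\gamma)\in R$ for all $\gamma\in\Gamma$.
\end{lem}
\begin{proof}
The adjoint representation of $G_x$ is absolutely irreducible. By Burnside's theorem and compactness there is a finite set $\{a_1,\dots,a_m\}\subseteq\Ad\Gamma$ which spans $\End E_x$ for every $x$. We may assume that it contains $1$ and is closed under inversion. Give $\End E$ the inner product $\langle T,T'\rangle=\tr(T^*T')/d$, and put
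$$P(T)=\frac1m\sum_j a_jTa_j^{-1},\qquad \Pi(T)=\frac{\tr T}{d}\cdot 1.$$
The operator $P$ is symmetric with eigenvalues in $(-1,1]$, and $\Pi$ is the orthogonal projection on its fixed space. By Lemma \ref{series}, $P^n=\Pi+(P-\Pi)^n$ tends to $\Pi$. Hence $\Pi(A)\subseteq A$. So the closed algebra $R'=\{f\in C^\infty(M):f\cdot1\in A\}$ contains $\langle A,A\rangle$.

The positive definite operator $S(T)=\sum_j\langle T,a_j\rangle a_j$ therefore preserves $A$. Thus $b_j=S^{-1}a_j\in A$, and
\begin{equation}\label{dual}
T=\sum_j\langle T,a_j\rangle b_j\quad\text{for every section $T$.}
\end{equation}
Taking the trace of the identity of $\End E$ gives $d^2=\sum_j\langle b_j,a_j\rangle\in R'$. Since $d$ takes finitely many positive values, $d\in R'$, and so $R\subseteq R'$. Finally $d=\tr1\in R$ gives $1/d\in R$, and the second assertion follows from \eqref{dual}.
\end{proof}

\begin{lem}\label{small}
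\begin{enumerate}
\item For $x\in M$ and $\varepsilon>0$ there is $X\in\lie E$ with $\exp X\in\Gamma$, $\|X\|<\varepsilon$ and $X(x)\ne0$.
\item If $\exp X\in\overline\Gamma$ and $\|X\|<1/2$, then $X\in\lie h$.
\end{enumerate}
\end{lem}
\begin{proof}
Embed the finitely many types of fibre in one unitary group. Theorem \ref{thom} gives a nontrivial word $w$ all of whose values, on all fibres, are as close to $1$ as we wish. The group $G_x$ contains a free group of rank two. So $w$ is not identically $1$ on $G_x$, nor on a dense subgroup of it. For (1), take $X=\log w(\gamma_1,\gamma_2)$ with suitable $\gamma_1,\gamma_2\in\Gamma$. For (2), note that $e^{\ad X}\in A$ and apply Lemma \ref{series} to the logarithmic series.
\end{proof}

\begin{prop}\label{form}
The space $\lie h$ is a closed Lie subalgebra and an $R$-submodule of $\lie E$, stable under $\Ad\Gamma$. For $X,Y\in\lie h$ we have $(X,Y)\in R$ and $X\otimes Y\in A$. There are $Y_1,\dots,Y_n\in\lie h$ such that
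\begin{equation}\label{frame}
X=\sum_i(X,Y_i)Y_i\quad\text{for all }X\in\lie E.
\end{equation}
In particular $\lie h$ spans $\lie E$ over $C^\infty(M)$. Moreover $\lie h=[\lie h,\lie h]$.
\end{prop}
\begin{proof}
The first assertion follows from Lemma \ref{traces}. We have $(X,Y)\in\tr A\subseteq R$. Then $\tr((X\otimes Y)\Ad\gamma)=(\Ad\gamma\,X,Y)\in R$, so $X\otimes Y\in A$ by the same lemma.

By Lemma \ref{small} the values of $\lie h$ at $x$ form a nonzero subspace of $E_x$. It is $G_x$-stable, hence equal to $E_x$. Choose $X_1,\dots,X_n\in\lie h$ spanning every fibre. The positive definite operator $S=\sum_iX_i\otimes X_i$ preserves $\lie h$, and the sections $Y_i=S^{-1/2}X_i\in\lie h$ satisfy \eqref{frame}. By \eqref{frame}, $-\sum_i(\ad Y_i)^2$ is the Casimir operator of the Killing form, which is the identity. So $X=-\sum_i[Y_i,[Y_i,X]]$ for $X\in\lie h$.
\end{proof}

\subsection{}
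We next realize certain polynomial maps, approximately, by words in $\Gamma$. Fix $Y_1,\dots,Y_n$ as in \eqref{frame}. Let $V=E^{\oplus n}$, and let $B\subset V$ be the bundle of closed balls of radius $2$. Exponentials and products of $n$-tuples are taken componentwise. For a positive integer $\ell$ put
$$\Lambda_\ell=\{X\in\lie E^n:\exp(X/\ell)\in\Gamma^n\},\qquad\text{so that}\quad 2\Lambda_\ell=\Lambda_{2\ell}.$$

\begin{defn}
A fibre-preserving map $P:V\to V$ is \emph{admissible} if each component of $P(v_1,\dots,v_n)$ is a finite sum of terms
\begin{equation}\label{term}
(v_{i_1},U_1)\cdots(v_{i_k},U_k)\,U_0,\qquad k\ge2,\quad U_0,\dots,U_k\in\lie h.
\end{equation}
\end{defn}

Put $e=d^{-1/2}(Y_1,\dots,Y_n)\in\lie h^n$. By \eqref{frame} we have $|e|=1$ at every point, and the maps $|v|^2e$, $|v|^4e$ and $|v|^2v$ are admissible. We write $\partial$ for the derivative along the fibres of $V$.

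\begin{prop}\label{words}
Let $F(v)=cv+P(v)$ with $c\in\bz$ and $P$ admissible, and let $\delta>0$. There is a positive integer $D$, and for each positive multiple $\ell$ of $D$ a smooth fibre-preserving map $F_\ell:B\to V$, such that:
\begin{enumerate}
\item if $X\in\Lambda_\ell$ and $\|X\|\le2$, then $F_\ell(X)\in\Lambda_\ell$;
\item on $B$ we have $|F_\ell(v)-F(v)|\le\delta|v|^2$, and $\partial F_\ell-\partial F$ has operator norm at most $\delta$;
\item the maps $F_\ell$ form a bounded family in $C^\infty(B)$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\lie h=[\lie h,\lie h]$, the element $U_0$ in \eqref{term} is a sum of brackets $[W_1,[W_2,\dots,W_k]]$ of $k$ elements of $\lie h$. So \eqref{term} is a sum of expressions
\begin{equation}\label{bracket}
[a_1v_{i_1},[a_2v_{i_2},\dots,a_kv_{i_k}]]
\end{equation}
with $a_j=W_j\otimes U_j\in A$. Rational linear combinations of $\Ad\Gamma$ are dense in $A$. Hence $P$ is approximated arbitrarily well in $C^\infty(B)$ by a finite sum $P'=\sum_{k\ge2}P_k$, where the components of $P_k$ are rational combinations of brackets \eqref{bracket} of length $k$ with $a_j=\Ad\gamma_j$, $\gamma_j\in\Gamma$. Let $D_0$ be a common denominator.

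In $D_0P_k$ replace each $\Ad\gamma_j\,v_{i_j}$ by $\gamma_ju_{i_j}\gamma_j^{-1}$, each Lie bracket by a group commutator, and each integral combination by the corresponding product of powers. This defines a fibrewise map $w_k$ on $n$-tuples $u$ of group elements, and $w_k(\Gamma^n)\subseteq\Gamma^n$. By the Campbell--Hausdorff formula, $\log w_k(\exp v)=D_0P_k(v)+O(|v|^{k+1})$. So for small real $s$ and $v\in B$,
$$w_k(\exp sv)=\exp\big(D_0s^k\Phi_k(s,v)\big),$$
where $\Phi_k$ is smooth, also at $s=0$, and $\Phi_k(0,v)=P_k(v)$. Define a smooth map $\Psi$, for small $s$, by
$$\exp\big(s\Psi(s,v)\big)=\exp(scv)\prod_k\exp\big(s\Phi_k(s,v)\big).$$
Then $\Psi(0,v)=cv+P'(v)$, and $\Psi(s,v)-cv$ vanishes to second order at $v=0$.

Put $F_\ell=\Psi(1/\ell,\cdot)$ for large multiples $\ell$ of $D_0$. With $u=\exp(X/\ell)$ we have
$$\exp\big(F_\ell(X)/\ell\big)=u^c\prod_kw_k(u)^{\ell^{k-1}/D_0},$$
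and the exponents are integers because $k\ge2$. This proves (1). The maps $F_\ell$ converge in $C^\infty(B)$ to $cv+P'(v)$, which proves (3). If $P'$ is close to $P$ and $D$ is a large multiple of $D_0$, then $F_\ell-F$ is small in $C^2$. It vanishes to second order on the zero section, so (2) holds.
\end{proof}

\subsection{}
The next proposition is the main step of the paper.

\begin{prop}\label{key}
There is $X\in\Lie(\overline\Gamma)^n$ which vanishes nowhere on $M$.
\end{prop}
\begin{proof}
\emph{Step 1. For every $\varepsilon>0$ there is $X\in\Lambda_1$ with $0<|X|<\varepsilon$ everywhere.}

Apply Proposition \ref{words} to $F(v)=|v|^2e$ with $\delta=1/2$, and take $\ell=D$. For $|v|\le1/4$,
$$|F_\ell(v)|\le\tfrac32|v|^2\le\tfrac12|v|,\qquad (F_\ell(v),e)\ge\tfrac12|v|^2\ge\tfrac13|F_\ell(v)|.$$
By Lemma \ref{small}(1) and compactness there are $X^{(1)},\dots,X^{(q)}\in\Lambda_\ell$ of norm at most $1/4$ with no common zero. Replace each of them by its image under the $j$-th iterate of $F_\ell$, where $j\ge1$. The zero sets do not change, and now $\|X^{(i)}\|\le2^{-j}$ and $(X^{(i)},e)\ge\frac13|X^{(i)}|$. Let $\mu$ be the positive function $\sum_i|X^{(i)}|$. For large $j$, the product of the tuples $\exp(X^{(i)}/\ell)$ equals $\exp X$, where $X\in\Lambda_1$ and, pointwise,
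$$\ell X=\sum_iX^{(i)}+O(\mu^2).$$
The implied constant depends neither on $j$ nor on the point. So $(\ell X,e)\ge\mu/3-O(\mu^2)>0$ for large $j$, and $\|X\|\to0$ as $j\to\infty$.

For the remaining steps apply Proposition \ref{words}, with $\delta=1/2000$, to the two maps
$$F(v)=2v-|v|^2v,\qquad \widetilde F(v)=\big(|v|^2-\tfrac12|v|^4\big)e,$$
and let $\ell$ be a common multiple of the two integers $D$.

\smallskip
\emph{Step 2. There is $X_0\in\Lambda_\ell$ with $0.8\le|X_0|\le1.1$ everywhere.}

Let $\rho=|v|\le1.1$. Then $|F_\ell(v)|$ differs from $2\rho-\rho^3$ by at most $\rho^2/2000$. The function $2\rho-\rho^3$ is less than $1.09$ for $\rho\ge0$, at least $1.36\rho$ on $[0,0.8]$, and at least $0.86$ on $[0.8,1.1]$. Hence
$$\min(1.3|v|,\,0.8)\le|F_\ell(v)|\le1.1.$$
By Step 1 there is $X\in\Lambda_\ell$ with $0<|X|\le1$. Since $|X|$ has a positive minimum, finitely many applications of $F_\ell$ give $X_0$.

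\smallskip
\emph{Step 3. Passing to smaller scales.}

Put $\ell_m=2^m\ell$, $Q_m=2\widetilde F_{\ell_m}$ and $X_{m+1}=Q_m(X_m)$. Since $2\widetilde F(v)=e-(1-|v|^2)^2e$, we have
$$|Q_m(v)-e|\le(1-|v|^2)^2+0.002\qquad(|v|\le1.2).$$
This gives $\|X_1-e\|\le0.14$. If $|v-e|=\rho\le0.14$, then $(1-|v|^2)^2\le\rho^2(2+\rho)^2\le\frac23\rho$. So the sequence is well defined, $X_m\in\Lambda_{\ell_m}$ for all $m$, and $\|X_m-e\|\le0.05$ for large $m$. On the ball $|v-e|\le0.05$, the operator norm of $\partial Q_m$ is at most
$$4\,\big|1-|v|^2\big|\,|v|+0.001<\tfrac12.$$

We claim that $(X_m)$ is bounded in $C^k$ for every $k$. This holds for $k=0$. Assume it for $k-1$, and work in an orthonormal trivialization of $V$ over a compact coordinate ball. For a partial derivative $\mathsf D$ of order $k$, the chain rule gives
$$\mathsf DX_{m+1}=\partial Q_m(X_m)\,\mathsf DX_m+\eta_m,$$
where $\eta_m$ involves only derivatives of $Q_m$ and derivatives of $X_m$ of order less than $k$. By Proposition \ref{words}(3) and induction, $|\eta_m|\le C$ with $C$ independent of $m$. So $|\mathsf DX_{m+1}|\le\frac12|\mathsf DX_m|+C$ for large $m$, and the claim follows.

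By the Arzel\`a--Ascoli theorem a subsequence of $(X_m)$ converges in $C^\infty$ to some $X$, and $\|X-e\|\le0.05$. For $t\in\br$, the tuples $\exp(X_m/\ell_m)^{\lfloor t\ell_m\rfloor}\in\Gamma^n$ converge along this subsequence to $\exp tX$. Hence $X\in\Lie(\overline\Gamma)^n$.
\end{proof}

\subsection{}
We can now prove the closed subgroup theorem.

\begin{thm}\label{cartan}
Let $\Gamma$ be a pointwise dense subgroup of $\cG$, with trace algebra $R$. Then $\overline\Gamma$ is a Lie subgroup, and
$$\Lie(\overline\Gamma)=\lie h=RY_1+\dots+RY_n.$$
More precisely, for $X\in\lie E$ with $\|X\|<1/2$ we have $\exp X\in\overline\Gamma$ if and only if $X\in\lie h$.
\end{thm}
\begin{proof}
By Lemma \ref{small}(2) we have $\Lie(\overline\Gamma)\subseteq\lie h$. In view of that lemma and Proposition \ref{form}, it remains to prove the opposite inclusion. The space $\Lie(\overline\Gamma)$ is closed and $\Ad\Gamma$-stable, so it is an $A$-module. Let $(X_1,\dots,X_n)$ be the tuple of Proposition \ref{key}. The positive function $f=\sum_i(X_i,X_i)$ lies in $R$, and so does $1/f$ by Lemma \ref{series}. For $W\in\lie h$ the operators $(W/f)\otimes X_i$ lie in $A$. Therefore
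$$W=\sum_i\big((W/f)\otimes X_i\big)X_i\in\Lie(\overline\Gamma).\qedhere$$
\end{proof}

\begin{cor}\label{density}
A subgroup $\Gamma$ of $\cG^0$ is dense if and only if it is pointwise dense, the functions $\tr\Ad\gamma$ separate the points of $M$, and no nonzero tangent vector annihilates all of them.
\end{cor}
\begin{proof}
A dense subgroup is pointwise dense. For a pointwise dense subgroup, $\overline\Gamma=\cG^0$ is equivalent to $\lie h=\lie E$, and by Proposition \ref{form} this is equivalent to $R=C^\infty(M)$. Now apply Theorem \ref{nachbin}.
\end{proof}

\begin{rem}\label{nonLie}
Pointwise density cannot be dropped from Theorem \ref{cartan}. Let $M$ be the circle. Choose loops $\gamma_j\to1$ with disjoint supports, and points $x_j$ such that $\gamma_j(x_j)\ne1$ has finite order. The closed subgroup $\{\gamma:\gamma(x_j)\in\langle\gamma_j(x_j)\rangle\text{ for all }j\}$ contains every $\gamma_j$, while its Lie algebra vanishes at every $x_j$. So it is not a Lie subgroup.
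\end{rem}

\section{The case of gauge groups and loop groups}\label{gauge}

\subsection{}
We introduce three kinds of closed subgroups of $\cG^0$.
\begin{enumerate}
\item[(a)] For $x\in M$ and a maximal closed subgroup $K$ of $G_x$, the subgroup defined by $\gamma(x)\in K$.
\item[(b)] For $x\neq y$ and a Lie algebra isomorphism $\varphi:E_x\to E_y$, the subgroup defined by $\Ad\gamma(y)=\varphi\Ad\gamma(x)\,\varphi^{-1}$.
\item[(c)] For a nonzero tangent vector $v$ at $x$, a trivialization of $E$ near $x$ and $\xi\in E_x$, the subgroup defined by $(v\gamma)\gamma(x)^{-1}+\Ad\gamma(x)\,\xi=\xi$.
\end{enumerate}

\begin{thm}\label{mainG}
The maximal closed subgroups of $\cG^0$ are exactly the subgroups {\rm(a)}, {\rm(b)} and {\rm(c)}. Every proper closed subgroup of $\cG^0$ lies in one of them.
\end{thm}
\begin{proof}
Let $\Gamma$ be a proper closed subgroup. By Corollary \ref{density} there are three cases.

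\smallskip
\noindent Case (1). The values of $\Gamma$ at some $x$ are not dense. Then $\Gamma$ lies in a subgroup (a), because every proper closed subgroup of $G_x$ lies in a maximal one. To see this by Zorn's lemma, suppose that a chain of proper closed subgroups has dense union. Its identity components stabilize at a normal subgroup, so its members are finite. By Jordan's theorem they satisfy a common law $[a^m,b^m]=1$, which fails in $G_x$.

\smallskip
\noindent Case (2). $\Gamma$ is pointwise dense and $R$ does not separate the points $x\ne y$. For $X\in\lie h$ we have $|X|^2\in R$, so $|X(x)|=|X(y)|$. Hence $X(x)\mapsto X(y)$ is a well-defined isomorphism $\varphi:E_x\to E_y$. Since $\lie h$ is $\Ad\Gamma$-stable, $\Gamma$ lies in the corresponding subgroup (b).

\smallskip
\noindent Case (3). $\Gamma$ is pointwise dense and a tangent vector $v\ne0$ at $x$ annihilates $R$. Define $\nabla:\lie E\to E_x$ by $\nabla X=\sum_iv\big((X,Y_i)\big)Y_i(x)$. Then $\nabla(fX)=(vf)X(x)+f(x)\nabla X$ and $\nabla\lie h=0$. Since $\lie h$ spans $\lie E$ over $C^\infty(M)$, it follows that
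$$\nabla[X,Y]=[\nabla X,Y(x)]+[X(x),\nabla Y],\qquad\nabla(\Ad\gamma\,X)=\Ad\gamma(x)\nabla X\quad(\gamma\in\Gamma).$$
Derivations of $E_x$ are inner. So in a local trivialization the first identity gives $\nabla X=vX-[\xi,X(x)]$ for some $\xi\in E_x$. The second identity is then the condition (c).

\smallskip
It remains to prove maximality. The three conditions involve only the image of $\gamma$ under a continuous homomorphism from $\cG^0$ onto $G_x$, $G_x\times G_y$ or $E_x\rtimes G_x$, the last being $\gamma\mapsto((v\gamma)\gamma(x)^{-1},\gamma(x))$. These homomorphisms are open, as one sees by restricting them to the exponential of a suitable finite-dimensional subspace of $\lie E$. So it suffices to show that the images of our subgroups are maximal closed. For (a) this is the hypothesis. A closed subgroup strictly containing the image of (b) meets $1\times G_y$ in a noncentral normal subgroup, so it is everything. The image of (c) is the stabilizer of $\xi$ for the affine action on $E_x$. A strictly larger closed subgroup meets $E_x$ in a nonzero closed $G_x$-stable subgroup. This is not discrete, so its identity component is a nonzero invariant subspace, which must be $E_x$.
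\end{proof}

\begin{example}
Up to conjugacy, the maximal closed subgroups of $C^\infty(S^1,SU(2))$ are defined by one of the following conditions: $\gamma(x)$ lies in the normalizer of a maximal torus, in the binary octahedral group or in the binary icosahedral group; $\gamma(y)=\pm\gamma(x)$; or $\gamma'(x)=0$.
\end{example}

\section{The case of affine Kac--Moody groups}\label{KM}

\subsection{}
From now on $G$ is a simply connected compact simple Lie group with Lie algebra $\lie g$, and $\sigma$ is a diagram automorphism of order $r\in\{1,2,3\}$. We identify $\Aut G$ with $\Aut\lie g$. If $\tau\in\Aut G$ and $S$ is a $\tau$-stable subgroup or subalgebra, then $L_\tau S$ denotes the set of smooth maps $\gamma:\br\to S$ with $\gamma(t+1)=\tau(\gamma(t))$. Put
$$\cL=L_\sigma G,\qquad\lie L=L_\sigma\lie g,\qquad\bt=\br/r\bz,\qquad\cK=\cL\rtimes\bt,$$
with product $(\gamma,s)(\gamma_1,s_1)=(\gamma\,\gamma_1(\cdot+s),s+s_1)$. The group $\cL$ is a connected gauge group over $\br/\bz$, and $\cK$ is a connected Polish group. It acts on $\lie L$ by
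$$((\gamma,s)X)(t)=\Ad\gamma(t)\,X(t+s).$$
The kernel of this action is the finite central subgroup $Z=Z(G)^\sigma$. The \emph{rotation group} of a subgroup of $\cK$ is its image in $\bt$.

\begin{rem}
The smooth compact form of the affine Kac--Moody group is a central extension of $\cK$ by a circle $C$ whose Lie algebra lies in the derived algebra; see \cite[Chapter 4]{PS}. If a closed subgroup $H$ of this extension satisfies $HC=\widehat\cK$, where $\widehat\cK$ is the whole extension, then $H$ contains all commutators and hence contains $C$. So every maximal closed subgroup of $\widehat\cK$ contains $C$, and it is enough to study $\cK$.
\end{rem}

\begin{defn}
A \emph{gauge} is a smooth map $g:\br\to G$ with $g'g^{-1}\in\lie L$. Equivalently, $\sigma(g(t))=g(t+1)h$ for a constant $h\in G$. Its \emph{monodromy} is $\tau=\Ad h\circ\sigma$.
\end{defn}

The equivalence holds because $\sigma(g(t))$ and $g(t+1)$ then have the same right logarithmic derivative. Every $h\in G$ occurs. A gauge defines a covering homomorphism
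\begin{equation}\label{cover}
L_\tau G\rtimes\br\longrightarrow\cK,\qquad(\gamma,s)\longmapsto\big(g\,\gamma\,g(\cdot+s)^{-1},s\big),
\end{equation}
which identifies $L_\tau G$ with $\cL$ and $L_\tau\lie g$ with $\lie L$. To describe a subgroup of $\cK$ \emph{in the gauge $g$} is to describe its preimage under \eqref{cover}.

\subsection{}
Let $\lie k$ be a $\tau$-stable subalgebra with $0\ne\lie k\ne\lie g$. Let $K(\lie k,\tau)$ be the union of the $\tau$-stable components of the normalizer $N_G(\lie k)$. This is exactly the group of values of $L_\tau N_G(\lie k)$ at any given point. We call the pair $(\lie k,\tau)$ \emph{primitive} if no subalgebra strictly between $\lie k$ and $\lie g$ is stable under both $\tau$ and $K(\lie k,\tau)$.

\begin{defn}\label{types}
In (I) and (II), let $g$ be a gauge with monodromy $\tau$.
\begin{enumerate}
\item[(I)] For $\lie k$ as above, $H(g,\lie k)$ is the subgroup given in the gauge $g$ by $L_\tau N_G(\lie k)\rtimes\br$. It is of \emph{type} I if $(\lie k,\tau)$ is primitive.
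\item[(II)] For a prime $p$ and $\theta\in\Aut G$ with $\theta^p=\tau$, the subgroup $H(g,p,\theta)$ of \emph{type} II is given in the gauge $g$ by
$$\{(\gamma,s):\gamma(t+1/p)\in\theta(\gamma(t))\,Z(G)\text{ for all }t\}.$$
\item[(III)] A subgroup $H\supseteq Z$ is of \emph{type} III if $H/Z$ is a maximal abelian subgroup of $\cK/Z$, the rotation group of $H$ is infinite, and $H$ lies in no subgroup of type I or II.
\end{enumerate}
\end{defn}

The group $H(g,\lie k)$ is the centralizer in $\cK$ of the operator on $\lie L$ which projects $X(t)$ orthogonally on $\Ad g(t)\,\lie k$. The group $H(g,p,\theta)$ is the centralizer of the operator given in the gauge $g$ by
\begin{equation}\label{deck}
(\Theta X)(t)=\theta^{-1}X(t+1/p).
\end{equation}
It contains no nontrivial loop supported, modulo $\bz$, in an interval of length less than $1/p$. All the subgroups in Definition \ref{types} are closed and proper.

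\begin{lem}\label{normal}
\begin{enumerate}
\item Every subgroup $H(g,\lie k)$ lies in a subgroup of type {\rm I}.
\item Let $\Theta$ be an automorphism of the Lie algebra $\lie L$ such that $\Theta^p=1$ and $\Theta(fX)=f(\cdot+1/p)\,\Theta X$ for $f\in C^\infty(\br/\bz)$. Then $\Theta$ has the form \eqref{deck}, with $\theta^p=\tau$, in some gauge.
\item If, in some gauge, $\gamma$ is constant for every element $(\gamma,s)$ of a subgroup $H$, then $H$ lies in a subgroup of type {\rm II}.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $(\lie k,\tau)$ is not primitive, there is a larger proper subalgebra $\lie k'$ stable under $\tau$ and $K(\lie k,\tau)$. Then $H(g,\lie k)\subseteq H(g,\lie k')$. Repeat until the pair is primitive.

(2) Call the operators $\frac d{dt}-\ad\xi$, $\xi\in\lie L$, \emph{connections}. They are exactly the derivations $\nabla$ of $\lie L$ with $\nabla(fX)=f'X+f\nabla X$. So conjugation by $\Theta$ preserves the affine space of connections, and averaging gives a connection commuting with $\Theta$. In the gauge obtained by solving $g'=\xi g$ it becomes $\frac d{dt}$. In this gauge $(\Theta X)(t)=\theta_t^{-1}X(t+1/p)$ for a smooth family $\theta_t\in\Aut\lie g$. The family is constant because $\Theta$ commutes with $\frac d{dt}$, and $\Theta^p=1$ gives $\theta^p=\tau$.

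(3) Each such $\gamma$ is fixed by $\tau$. The closure of $\langle\tau\rangle$ is a compact abelian Lie group. Choose a prime $p$ which does not divide the number of its components. It then contains an element $\theta$ with $\theta^p=\tau$, and $\theta$ fixes each $\gamma$. Hence $H\subseteq H(g,p,\theta)$.
\end{proof}

\subsection{}
For a subgroup $H$ of $\cK$, let $K_t$ be the closure of $\{\nu(t):\nu\in H\cap\cL\}$ in $G$. We call the groups $K_t$ the \emph{fibres} of $H$. Since $H\cap\cL$ is normal in $H$,
\begin{equation}\label{fibres}
K_t=\gamma(t)K_{t+s}\gamma(t)^{-1}\quad\text{for }(\gamma,s)\in H,\qquad K_{t+1}=\sigma(K_t).
\end{equation}

\begin{lem}\label{constant}
If $H$ has infinite rotation group, then in some gauge its fibres are all equal to one $\tau$-stable closed subgroup $K$. In that gauge $H\subseteq L_\tau N_G(K)\rtimes\br$.
\end{lem}
\begin{proof}
Fix $t$ and $t_0$. The rotation group is dense. So by \eqref{fibres} there are $t_j\to t$ and $k_j\in G$ with $K_{t_j}=k_jK_{t_0}k_j^{-1}$, and we may assume $k_j\to k$. For $\nu\in H\cap\cL$ we get $\nu(t)=\lim\nu(t_j)\in kK_{t_0}k^{-1}$. Thus each of $K_t$ and $K_{t_0}$ is conjugate into the other. Comparing dimensions and numbers of components shows that they are conjugate.

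Choose a finite-dimensional orthogonal representation $W$ of $G$ containing a vector with stabilizer $K_0$. Let $W_t$ be the fixed space of $K_t$, and $\Pi_t$ the orthogonal projection on it. Then $K_t$ is the pointwise stabilizer of $W_t$, and the spaces $W_t$ lie in one $G$-orbit in a Grassmannian. Given $t_0$, choose finitely many $\nu_i\in H\cap\cL$ whose values at $t_0$ have common fixed space $W_{t_0}$. For $t$ near $t_0$, the common fixed space of the $\nu_i(t)$ contains $W_t$ and has dimension at most $\dim W_{t_0}=\dim W_t$. So it equals $W_t$. As the kernel of a smooth family of linear maps of constant rank, $W_t$ depends smoothly on $t$.

The orbit is an embedded submanifold. Hence locally $K_t=k(t)K_{t_0}k(t)^{-1}$ with $k$ smooth, and $\xi=k'k^{-1}$ solves the equation $\Pi_t'=[\xi(t),\Pi_t]$. By \eqref{fibres}, the maps $\sigma^j\xi(t-j)$, $j\in\bz$, solve it on the translated intervals. The equation is affine in $\xi$, so a partition of unity on $\br/\bz$ gives a global solution $\xi\in\lie L$. If $g'=\xi g$ and $g(0)=1$, then $W_t=g(t)W_0$, and so $K_t=g(t)K_0g(t)^{-1}$. The remaining assertions follow from \eqref{fibres}.
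\end{proof}

\begin{prop}\label{dichotomy}
Let $H$ be a proper closed subgroup of $\cK$ with infinite rotation group, and suppose that $H\cap\cL\not\subseteq Z$. Then $H$ lies in a subgroup of type {\rm I} or {\rm II}. If its fibres are equal to $G$, it lies in a subgroup of type {\rm II}.
\end{prop}
\begin{proof}
Let $K$ and the gauge $g$ be as in Lemma \ref{constant}.

\smallskip
\noindent Case (1). $K=G$. Then $\Gamma=H\cap\cL$ is closed and pointwise dense. Its trace algebra $R\subseteq C^\infty(\br/\bz)$ is stable under a dense group of translations, hence under all translations. So $R\otimes\mathbb C$ is the closed span of the characters $e^{2\pi ikt}$ which it contains, and these integers $k$ form a subgroup of $\bz$. If this subgroup were $\bz$, Theorem \ref{cartan} would give $\Gamma=\cL$, and then $H=\cK$. So it is contained in $p\bz$ for some prime $p$, and every function in $R$ has period $1/p$. With the $Y_i$ of \eqref{frame}, define
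$$(\Theta X)(t)=\sum_i(X,Y_i)(t+1/p)\;Y_i(t).$$
Then $\Theta$ fixes $\lie h=\Lie(\Gamma)$ pointwise, and $\Theta(fX)=f(\cdot+1/p)\,\Theta X$. Since $\lie h$ spans $\lie L$ over $C^\infty(\br/\bz)$, these two properties determine $\Theta$. They show that $\Theta$ preserves brackets and that $\Theta^p=1$. They also show that $\Theta$ commutes with $H$, because $H$ preserves $\lie h$ and acts on functions by translations. By Lemma \ref{normal}(2), $H$ lies in a subgroup of type II.

\smallskip
\noindent Case (2). $K\ne G$. The group $K$ is not central, since $H\cap\cL\not\subseteq Z$. So it is not normal, and the Lie algebra $\lie n$ of $N_G(K)$ is a proper $\tau$-stable subalgebra. If $\lie n\ne0$, then $H\subseteq H(g,\lie n)$ and Lemma \ref{normal}(1) applies. If $\lie n=0$, then loops in $N_G(K)$ are constant and Lemma \ref{normal}(3) applies.
\end{proof}

\subsection{}
The classification for $\cK$ now follows.

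\begin{thm}\label{mainK}
The maximal closed subgroups of $\cK$ are exactly the subgroups of types {\rm I}, {\rm II} and {\rm III}. Every proper closed subgroup with infinite rotation group lies in one of them.
\end{thm}
\begin{proof}
We first show that the three types are maximal. Let $H$ be one of these subgroups, and let $H'\supseteq H$ be a proper closed subgroup.

\smallskip
\noindent Case (1). $H=H(g,\lie k)$ is of type I. In the gauge $g$ the group $H'$ contains all translations. So its fibres are all equal to one $\tau$-stable group $K'\supseteq K(\lie k,\tau)$. As $\lie k\ne0$, the group $H$ contains nontrivial loops of arbitrarily small support, so it lies in no subgroup of type II. By Proposition \ref{dichotomy}, $K'\ne G$. Primitivity now gives $\Lie(K')=\lie k$, and \eqref{fibres} gives $H'\subseteq H$.

\smallskip
\noindent Case (2). $H=H(g,p,\theta)$ is the centralizer of the operator $\Theta$ of \eqref{deck}. Let $\lie m$ be the fixed algebra of $\Theta$. It spans $\lie L$ over $C^\infty(\br/\bz)$, and $\exp\lie m\subseteq H$. So the fibres of $H'$ are equal to $G$. By Proposition \ref{dichotomy}, $H'$ commutes with an operator $\Theta'$ of the same kind, for some prime $p'$. For $X\in\lie m$ the automorphism $\Theta'$ commutes with $\ad X$, so it fixes $X$. Since $\lie m$ is stable under multiplication by functions of period $1/p$, all such functions have period $1/p'$. Hence $p'=p$, so $\Theta'=\Theta$ and $H'=H$.

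\smallskip
\noindent Case (3). $H$ is of type III. Then $H'$ lies in no subgroup of type I or II, so $H'\cap\cL=Z$ by Proposition \ref{dichotomy}. Thus $H'/Z$ embeds in $\bt$ and is abelian, whence $H'=H$.

\smallskip
Next, let $H$ be a proper closed subgroup with infinite rotation group which lies in no subgroup of type I or II. By Proposition \ref{dichotomy}, $HZ/Z$ is abelian. It lies in a maximal abelian subgroup of $\cK/Z$, whose preimage is of type III. Finally, a subgroup with finite rotation group is not maximal: it is strictly contained in $\cL\rtimes F$ for a larger finite subgroup $F$ of $\bt$.
\end{proof}

\subsection{}
The gauge in Definition \ref{types} can largely be removed by conjugation.

\begin{prop}
The subgroups of type {\rm I} form finitely many conjugacy classes. Every subgroup of type {\rm II} can be written as $H(g,p,\theta)$, where $\theta$ is a diagram automorphism with $\theta^p=\sigma$. For each $p$ these form finitely many conjugacy classes.
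\end{prop}
\begin{proof}
Two gauges with the same constant $h$ differ by left multiplication by an element of $\cL$, so they give conjugate subgroups.

If $(\lie k,\tau)$ is primitive, then $\lie k$ is its own normalizer in $\lie g$. It is therefore the sum of a semisimple subalgebra and a maximal abelian subalgebra of its centralizer. There are finitely many conjugacy classes of these, and multiplying $g$ on the right by a constant replaces $\lie k$ by any given conjugate. For $n\in N_G(\lie k)^0$ there is a smooth map $k:\br\to N_G(\lie k)^0$ with $\tau(k(t))=k(t+1)n$. The gauge $gk$ has constant $nh$, and $H(gk,\lie k)=H(g,\lie k)$. So for fixed $\lie k$, only the component of $h$ in the coset $N_G(\lie k)h$ of possible constants matters.

For type II, let $n\in G$ and choose a smooth $k:\br\to G$ with $\theta(k(t))=k(t+1/p)n$. Then $H(g,p,\theta)=H(gk,p,\Ad n\circ\theta)$. So we may assume that $\theta$ is a diagram automorphism. The equation $\theta^p=\Ad h\circ\sigma$ then forces $\theta^p=\sigma$ and $h\in Z(G)$.
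\end{proof}

Solving $\theta^p=\sigma$ gives Table \ref{table}, in which a subgroup is labelled by the affine type of the fixed algebra of $\Theta$.

\begin{table}[ht]
\caption{Affine types of the maximal closed subgroups of type II}\label{table}
\centering
\begin{tabular}{|c|c|c|}
\hline
Type of $\cK$ & Type of the subgroup & Prime $p$\\
\hline
$\tt X_n^{(1)}$ & $\tt X_n^{(1)}$ & any\\[1ex]
$\tt A_n^{(1)}\ (n\ge2),\ D_n^{(1)},\ E_6^{(1)}$ & $\tt A_n^{(2)},\ D_n^{(2)},\ E_6^{(2)}$ respectively & $2$\\[1ex]
$\tt D_4^{(1)}$ & $\tt D_4^{(3)}$ & $3$\\[1ex]
$\tt X_n^{(2)}$ & $\tt X_n^{(2)}$ & $p\ne2$\\[1ex]
$\tt D_4^{(3)}$ & $\tt D_4^{(3)}$ & $p\ne3$\\[1ex]
\hline
\end{tabular}
\end{table}

\begin{example}
For $G=SU(2)$, the only choice of $\lie k$ is a Cartan subalgebra, and $\tau$ acts on it by $1$ or by $-1$. The subgroups of type I are therefore the conjugates of the normalizers of the homogeneous and the principal Heisenberg subalgebras, taken modulo the centre.
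\end{example}

\begin{rem}
In the untwisted case, the two families of \cite[Section 4]{RV} appear with $g=1$. The subroot system $\{\alpha+(p_\alpha+kp)\delta:k\in\bz\}$ with full gradient gives type II, with $\theta$ acting on the root space of $\alpha$ by $e^{2\pi ip_\alpha/p}$. The lift of a maximal closed subsystem of the finite root system gives type I, with $\lie k$ of maximal rank. In general, every maximal proper $\tau$-stable subalgebra gives a primitive pair. Listing all primitive pairs is a finite problem about $G$, of the kind treated in \cite{AFG}, and we do not tabulate them.
\end{rem}

\section{The subgroups of type III}\label{exotic}

We now show that subgroups of type III exist. An element of $\cK$ is a quasi-periodic cocycle over a rotation of the circle, and we use the conjugation method of Anosov and Katok \cite{AK}, in the Baire category form of Fathi and Herman \cite{FH}. For untwisted cocycles, the density of reducible ones and the genericity of uniquely ergodic ones are known; see \cite{Kr} and \cite[Section 5]{Ka}. We must also exclude type II and allow a twist, so we give direct proofs.

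\subsection{}
Let $T$ be the $\sigma$-stable maximal torus used to define $\sigma$, with Lie algebra $\lie t$. The standard maximal torus of $\cK$ is $\mathbf T=\exp(\lie t^\sigma)\times\bt$.

\begin{lem}\label{reducible}
The union of the conjugates of $\mathbf T$ is dense in $\cK$.
\end{lem}
\begin{proof}
It suffices to approximate $f=(\gamma,\alpha)$ with $\alpha=a/q$, where $a$ and $q$ are coprime and $r\mid a$. Then $f^q$ is the loop $\nu(t)=\gamma(t)\gamma(t+\alpha)\cdots\gamma(t+(q-1)\alpha)$. The set of $t$ for which $\nu(t)$ is regular is invariant under translation by $\alpha$ and by $1$, hence by $1/q$.

Let $J$ be a closed interval of length $1/(2q)$. Let $\phi$ be a smooth function equal to $1$ on $J$ and supported in an interval of length less than $1/q$. For $x\in\lie g$, replace $\gamma$ by $\exp(\phi x)\gamma$ on that interval, and extend the change to its integer translates by $\sigma$. On $J$ this replaces $\nu$ by $\exp(x)\nu$. The singular set of $G$ has codimension $3$, so for almost every $x$ the new loop is regular on $J$. After two such small changes we may assume that $\nu$ is regular everywhere.

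Let $\lie a\subset\lie t$ be the open fundamental alcove. The map $(kT,y)\mapsto k\exp(y)k^{-1}$ is a $\sigma$-equivariant diffeomorphism from $G/T\times\lie a$ onto the regular set. A bundle over the circle with connected fibre has a section, so $\nu=k\exp(y)k^{-1}$ with $k\in\cL$ and $y\in L_\sigma\lie t$ taking values in $\lie a$. After conjugation we may assume $k=1$. Since $f$ commutes with $\nu$, the injectivity of the same map shows that $\gamma$ takes values in $T$.

Write $\gamma=\exp u$ with $u:\br\to\lie t$ smooth, and let $Q\subset\lie t$ be the kernel of $\exp$. There are $\lambda,\kappa\in Q$ with
$$u(t+1)-\sigma u(t)=\lambda,\qquad\sum_{j=0}^{q-1}u(t+j\alpha)=y(t)+\kappa.$$
Hence $q\lambda=(1-\sigma)\kappa$. As $\sigma$ permutes a basis of $Q$, the group $Q/(1-\sigma)Q$ is torsion free. So $\lambda\in(1-\sigma)Q$, and after adding an element of $Q$ to $u$ we have $u\in L_\sigma\lie t$.

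Finally approximate $u$ by a trigonometric polynomial in $L_\sigma\lie t$, and $\alpha$ by an irrational number. Solving for one Fourier coefficient at a time gives $u=u_0+v-v(\cdot+\alpha)$ with $u_0\in\lie t^\sigma$ and $v\in L_\sigma\lie t$. Then $(\exp u,\alpha)$ is the conjugate of $(\exp u_0,\alpha)\in\mathbf T$ by $\exp v$.
\end{proof}

\begin{lem}\label{meagre}
The union of all subgroups of types {\rm I} and {\rm II} is meagre in $\cK$.
\end{lem}
\begin{proof}
Let $s$ be $0$ or the reciprocal of a prime. If $s=0$, let $\mathcal B_s$ be the set of orthogonal projections of $\lie g$ other than $0$ and $1$. Otherwise let $\mathcal B_s=\Aut\lie g$. These sets are compact. Let $\Omega_{s,n}$ be the set of elements of $\cK$ which commute with some operator
$$X\longmapsto B(\cdot)\,X(\cdot+s)$$
on continuous twisted loops, where $B:\br\to\mathcal B_s$ is $n$-Lipschitz and $B(t+1)=\sigma B(t)\sigma^{-1}$. These sets are closed by the Arzel\`a--Ascoli theorem. Every subgroup of type I or II lies in one of them, with $n$ an integer. So it is enough to show that each has empty interior.

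Suppose that $\Omega_{s,n}$ has an interior point. Each conjugate of $\Omega_{s,n}$ lies in some $\Omega_{s,n'}$. By Lemma \ref{reducible} we may therefore increase $n$ and assume that there is an interior point $f\in\mathbf T$. Moving $f$ slightly, we may assume that $f=(c,a/q)$ with $c^q=1$, where $q$ is a prime, $1/q\ne s$, $r\mid a$ and $q\nmid a$. Then $f^q=1$.

Choose an interval $I$ so short that its translates by $\frac1q\bz+s\bz$ are pairwise disjoint. For a loop $\gamma_0\in\cL$ supported in $I+\bz$, put
$$k=\prod_{j=0}^{q-1}f^j\gamma_0f^{-j}.$$
The factors have disjoint supports, so $k$ commutes with $f$. The torus $k\mathbf Tk^{-1}$ contains $f$, and hence has a topological generator in $\Omega_{s,n}$. The corresponding operator commutes with $k\bt k^{-1}$. This means that $B(t)=\Ad k(t)\,B_0\Ad k(t+s)^{-1}$ for a constant $B_0\in\mathcal B_s$. For $t\in I$ we obtain
$$B(t)=\begin{cases}\Ad\gamma_0(t)\,B_0\Ad\gamma_0(t)^{-1}&\text{if }s=0,\\ \Ad\gamma_0(t)\,B_0&\text{if }s\ne0.\end{cases}$$
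Fix a basis $(x_i)$ of $\lie g$, and choose $\gamma_0$ to pass through $1$ at points $t_i\in I$ with velocities $\lambda x_i$. Then $B'(t_i)$ is $\lambda[\ad x_i,B_0]$ in the first case and $\lambda(\ad x_i)B_0$ in the second. By irreducibility of $\lie g$ and compactness of $\mathcal B_s$, the largest of their norms is at least $\varepsilon\lambda$, with $\varepsilon>0$ independent of $B_0$ and $\lambda$. For $\lambda>n/\varepsilon$ this contradicts the Lipschitz bound.
\end{proof}

\subsection{}
For $f\in\cK$, let $C(f)$ be the preimage in $\cK$ of the centralizer of $fZ$ in $\cK/Z$.

\begin{thm}\label{generic}
\begin{enumerate}
\item Every subgroup of type {\rm III} is totally disconnected.
\item For $f$ in a dense $G_\delta$ subset of $\cK$, the group $C(f)$ is of type {\rm III} and contains every proper closed subgroup which contains $f$. It is not discrete, so it is not a Lie group.
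\item The subgroups of type {\rm III} form uncountably many conjugacy classes.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $H$ be of type III. By Proposition \ref{dichotomy} the map $H/Z\to\bt$ is injective. If it were onto, the open mapping theorem for Polish groups would show that $H$ is compact. Averaging over $H$ would then give a connection commuting with $H$. In the gauge where this connection is $\frac d{dt}$, Lemma \ref{normal}(3) would place $H$ in a subgroup of type II. So the rotation group of $H$ is a proper subgroup of $\bt$. It is therefore totally disconnected, and so is $H$.

(2) By Lemma \ref{reducible}, elements of finite order are dense in $\cK$. So for each open neighbourhood $U$ of $1$, the elements with a positive power in $U$ form a dense open set. With Lemma \ref{meagre}, this gives a dense $G_\delta$ set of elements $f=(\gamma,\alpha)$ with three properties: $\alpha$ is irrational, $f$ lies in no subgroup of type I or II, and $1$ is a limit of positive powers of $f$.

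Let $H$ be a proper closed subgroup containing such an $f$. By Proposition \ref{dichotomy}, $HZ/Z$ is abelian, so $H\subseteq C(f)$. The closed subgroup $C(f)$ is proper, because $f$ moves the supports of loops. Hence it is maximal, and it is of type III by Theorem \ref{mainK}. It is not discrete, since the positive powers of $f$ are different from $1$ and accumulate at $1$.

(3) The rotation group of a subgroup of type III is a proper subgroup of $\bt$ and an analytic set, so it is meagre by Pettis's theorem. It depends only on the conjugacy class. If there were countably many classes, the union of all subgroups of type III would be meagre in $\cK$, contrary to (2).
\end{proof}

\section{Closed subgroups and regular subalgebras}\label{regular}

\subsection{}
The subgroups of Remark \ref{nonLie} are not normalized by any irrational rotation. This is an instance of a general fact.

\begin{thm}\label{cartanK}
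If $H$ is a closed subgroup of $\cK$ with infinite rotation group, then $H\cap\cL$ is a Lie subgroup of $\cL$.
\end{thm}
\begin{proof}
Work in the gauge of Lemma \ref{constant}, and put $\Gamma=H\cap\cL\subseteq L_\tau K$. Write $\Lie(K)=\lie s\oplus\lie z$, with $\lie s$ semisimple and $\lie z$ the centre. An element of $\Gamma$ close to $1$ has the form $\nu=\exp(X+W)$, with $X\in L_\tau\lie s$ and $W\in L_\tau\lie z$ small. We show that $X$ and $W$ lie in $\Lie(\Gamma)$.

Let $S$ be the simply connected group with Lie algebra $\lie s$. The simple factors of $S$, permuted by $\tau$, define a finite covering $M$ of $\br/\bz$, and $L_\tau S$ is a gauge group over $M$ in the sense of Section \ref{prelim}. The commutator map of $K^0$ lifts canonically to a smooth map $K^0\times K^0\to S$. Let $\Gamma'\subseteq L_\tau S$ be generated by the lifted commutators of elements of $\Gamma\cap L_\tau K^0$. The values of the latter group are dense in $K^0$ at each point, so $\Gamma'$ is pointwise dense. Let $A$, $\lie h$ and $Y_i$ be attached to $\Gamma'$ as in Section \ref{char}. The map $L_\tau S\to L_\tau G$ sends $\overline{\Gamma'}$ into $\Gamma$, so $\lie h\subseteq\Lie(\Gamma)$ by Theorem \ref{cartan}. Since $\nu$ normalizes $\Gamma'$, the operator $e^{\ad X}$ preserves $\lie h$. By Lemma \ref{series} so does its logarithm $\ad X$. Hence $\ad X=\sum_i[X,Y_i]\otimes Y_i\in A$, that is, $X\in\lie h$.

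It follows that $W$ lies in the closed additive group $\Delta=\{U\in L_\tau\lie z:\exp U\in\Gamma\}$. The group $N_G(K)$ acts on $\lie z$ through a finite quotient. So a subgroup of finite index in the preimage of $H$ under \eqref{cover} acts on $L_\tau\lie z$ by translations. Thus $\Delta$ is stable under a dense group of translations, hence under all of them. Let $\Delta_0$ be the largest linear subspace of $\Delta$. It is closed and translation invariant, and $\Delta_0\subseteq\Lie(\Gamma)$. For $c\in\br$ we have
$$cW'=\lim_{s\to0^+}\lfloor c/s\rfloor\big(W(\cdot+s)-W\big)\in\Delta,$$
so $W'\in\Delta_0$. The automorphism $\tau$ has finite order on $\lie z$, so $W$ is periodic. Let $\overline W$ be its mean value. Integrating the translates of $W'$ gives $W(\cdot+s)-W\in\Delta_0$, and averaging over $s$ gives $W-\overline W\in\Delta_0$. So $\overline W$ lies in $\Delta\cap\lie z^\tau$, a closed subgroup of a finite-dimensional space. If $W$ is small enough, $\overline W$ lies in the identity component of this subgroup, which is a subspace. Hence $W\in\Delta_0$.
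\end{proof}

\subsection{}
Let $\lie p$ be the subalgebra of $\lie L\oplus\br\frac d{dt}$ spanned by $\frac d{dt}$ and the trigonometric polynomials. It is the compact real form of the affine Kac--Moody algebra modulo its centre. It is the direct sum of finite-dimensional isotypic components for $\mathbf T$, and the trivial component is $\Lie(\mathbf T)$. For a closed subgroup $H\supseteq\mathbf T$ put $\Lie(H)=\Lie(H\cap\cL)\oplus\br\frac d{dt}$.

\begin{cor}\label{correspondence}
The map $H\mapsto\Lie(H)\cap\lie p$ is a bijection from the closed connected subgroups of $\cK$ containing $\mathbf T$ to the subalgebras of $\lie p$ containing $\Lie(\mathbf T)$.
\end{cor}
\begin{proof}
Such a subgroup is $(H\cap\cL)\rtimes\bt$. By Theorem \ref{cartanK}, the connected group $H\cap\cL$ is generated by the exponentials of its Lie algebra. This Lie algebra is closed and $\mathbf T$-stable, so its trigonometric polynomials are dense in it. Hence the map is injective.

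Let $\lie b\supseteq\Lie(\mathbf T)$ be a subalgebra of $\lie p$. It is the sum of its isotypic components, so its closure satisfies $\overline{\lie b}\cap\lie p=\lie b$. The stabilizer $S$ of $\overline{\lie b}$ under the adjoint action is a closed subgroup containing $\mathbf T$. It contains $\exp X$ for $X\in\overline{\lie b}\cap\lie L$, because the series for $e^{\ad X}$ converges in $C^\infty$. Conversely, if $X\in\Lie(S)$ then $[\Lie(\mathbf T),X]\subseteq\overline{\lie b}$, so every isotypic component of $X$ lies in $\lie b$. Thus $\Lie(S)=\overline{\lie b}$, and the identity component of $S$ is mapped to $\lie b$.
\end{proof}

\begin{rem}
By \cite[Section 12.1]{RV}, the real roots of the complexification of such a subalgebra form a closed subroot system, where we allow the empty set and the set of all real roots. Every closed subroot system $\Psi$ arises in this way, from the sum of the Cartan subalgebra and the regular subalgebra $\lie g(\Psi)$. So Corollary \ref{correspondence} realizes every closed subroot system by a closed connected subgroup of maximal rank. The Lie algebra of any other such subgroup is obtained from one of these by adding imaginary root vectors.
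\end{rem}

\end{document}
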